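\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PL}{\mathbf{A}}
\newcommand{\PU}{\mathbf{K}}
\newcommand{\PO}{\mathbf{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\nb}{\triangledown}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ka}{\mathsf{a}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}

\begin{document}

\title{On the preservation of consonance by the powerspace constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Brecht and Kawai proved that the upper and lower powerspaces commute exactly on the consonant spaces, and left open whether either construction preserves consonance. We show that neither does. We characterize the consonant spaces whose powerspaces are consonant, and determine the largest category of spaces on which the two constructions are commuting monads. We then show that for countably based spaces the question is independent of ZFC: both constructions preserve consonance if $\mf u<\mf g$, and neither does under the continuum hypothesis.
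\end{abstract}

\maketitle

\section{Introduction}

The closed subsets of a topological space $X$, with the lower Vietoris topology, form its \emph{lower powerspace} $\PL(X)$. The compact saturated subsets, with the upper Vietoris topology, form its \emph{upper powerspace} $\PU(X)$. We write $\PO(X)$ for the lattice of open sets with the Scott topology.

M.~de Brecht and T.~Kawai~\cite{dBK} proved that a canonical map $\PL(\PU(X))\to\PU(\PL(X))$ is a homeomorphism if and only if $X$ is \emph{consonant} in the sense of~\cite{DGL}. On quasi-Polish spaces they obtained more: this map is a distributive law between the two monads, and there are homeomorphisms
\[\PL(\PO(X))\cong\PO(\PU(X)),\qquad \PU(\PO(X))\cong\PO(\PL(X)).\]
They could not extend the distributive law to all consonant spaces, because it was unknown whether $\PL$ and $\PU$ preserve consonance.

Y.~Chen, H.~Kou and Z.~Lyu~\cite{CKL} gave a partial answer: $\PL(X)$ is consonant if $X$ is consonant and the Scott and product topologies agree on all finite powers of $\PO(X)$. This hypothesis amounts to the \emph{$\odot$-consonance} of~\cite{dBGJL}. Z.~He and B.~Zhao~\cite{HZ} studied the corresponding questions for co-consonance, and X.~Xu~\cite{Xu} those for the Wilker property. Recently C.~Shen, X.~Xi, H.~Xu and D.~Zhao~\cite{SXXZ} showed that $\PU$ fails to preserve a different property, the agreement of the upper Vietoris and Scott topologies on $\PU(X)$. We will reuse their way of gluing two spaces.

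In this paper we settle the preservation question. In Sections~\ref{sec:families} and~\ref{sec:one} we extend the notion of consonance to finite families of open sets, and prove for every consonant $X$ that
\begin{align*}
\PL(X)\text{ is consonant}&\iff\PU(X)\text{ is consonant}\\
&\iff\text{all finite antichains in $\PO(X)$ are consonant.}
\end{align*}
The same condition governs the two homeomorphisms displayed above. In Section~\ref{sec:iter} we characterize the spaces all of whose iterated powerspaces are consonant. They form the largest full subcategory of topological spaces on which the distributive law is available as an isomorphism, and they include all regular consonant spaces. Table~\ref{tab} collects these results.

Section~\ref{sec:counter} gives a countable sober consonant space for which neither powerspace is consonant. That space is not countably based, and the remaining sections show that this cannot be avoided in ZFC. \emph{Whether $\PL$ and $\PU$ preserve the consonance of countably based spaces is independent of ZFC} (Theorem~\ref{thm:indep}). Under the consistent hypothesis $\mf u<\mf g$, all of the homeomorphisms of~\cite{dBK} hold for every countably based consonant space. Under $\covM=\mf c$, and so under the continuum hypothesis, there is a counterexample.

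The link with set theory is the behavior of sums. T.~Nogura and D.~Shakhmatov~\cite{NS} showed that a sum of two consonant spaces need not be consonant. We show that for separable metrizable spaces, preservation of consonance by binary sums, or by binary products, is also independent of ZFC. Two earlier results guided the positive half, although neither is used in the proof. F.~Jordan~\cite{Jor} characterized the consonant subsets of the Cantor space by a Rothberger-type game on the complement (see also~\cite{HSZ}). L.~Zdomskyy~\cite{Zd} showed that Rothberger sets of reals are Hurewicz when $\mf u<\mf g$.

\begin{table}
\begin{tabular}{lll}
\toprule
Canonical homeomorphism & Holds if and only if & Reference\\
\midrule
$\PL(\PU(X))\cong\PU(\PL(X))$ & $X$ is consonant & \cite{dBK}\\[.4em]
$\PL(\PO(X))\cong\PO(\PU(X))$ & finite antichains are consonant & Theorem~\ref{thm:alpha}\\[.4em]
$\PU(\PO(X))\cong\PO(\PL(X))$, for & finite antichains are consonant & Theorem~\ref{thm:delta}\\
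countably based consonant $X$ & &\\[.4em]
$\PL\PU\cong\PU\PL$ at $X$ and at & linked sets are consonant & Theorem~\ref{thm:iter}\\
all its iterated powerspaces & &\\
\bottomrule
\end{tabular}
\medskip
\caption{The range of validity of the homeomorphisms. The conditions refer to finite subsets of $\PO(X)$; see Definitions~\ref{def:fam} and~\ref{def:linked}.}\label{tab}
\end{table}

\section{Preliminaries}

No separation axioms are assumed, and $\emptyset$ belongs to both powerspaces. Their topologies are generated by the sets
\[\Diamond U=\{A\in\PL(X)\mid A\cap U\neq\emptyset\},\qquad \Box U=\{K\in\PU(X)\mid K\subseteq U\},\]
where $U\in\PO(X)$. The arrows $\up$ and $\dn$ refer to the specialization preorder. Both constructions are monads, with units $x\mapsto\dn\{x\}$ and $x\mapsto\up\{x\}$ and with union as multiplication~\cite{Sch}. In particular, the union of a compact subset of $\PU(X)$ is compact. We write $Y\sqcup Z$ for the topological sum. Finite products of open set lattices always carry the Scott topology of the product order, so that $\PO(Y\sqcup Z)=\PO(Y)\times\PO(Z)$.

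For compact $K\subseteq X$ let $\nb K=\{U\in\PO(X)\mid K\subseteq U\}$. This set is unchanged if $K$ is replaced by its saturation. The space $X$ is \emph{consonant} if the sets $\nb K$ form a basis of $\PO(X)$. It is \emph{co-consonant} if the sets $\nb F$ with $F$ finite already form a basis, or equivalently if the Scott topology of $\PO(X)$ is its weak topology. Thus co-consonant spaces are consonant.

We use the following results of~\cite{dBK}.
\begin{enumerate}
\item[(F1)] $\PL(X)$ is sober and carries the weak topology (Proposition~3.1).
\item[(F2)] The map $\sigma_X\colon\PL(\PU(X))\to\PU(\PL(X))$, which sends $\mc A$ to the set of closed sets meeting every member of $\mc A$, satisfies $\sigma_X^{-1}(\Box\Diamond U)=\Diamond\Box U$. The sets $\Box\Diamond U$ generate the topology of its codomain, and $\sigma_X$ is a homeomorphism if and only if $X$ is consonant (Lemmas~6.1 and~6.4, Theorems~6.13 and~6.14).
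\item[(F3)] The maps
\[\phi(\mc K)=\{U\mid\mc K\subseteq\Diamond U\},\qquad \psi(\mc H)=\{A\mid X\setminus A\notin\mc H\}\]
are mutually inverse bijections between $\PU(\PL(X))$ and $\PO(\PO(X))$. They are homeomorphisms if $X$ is countably based (Theorems~6.10 and~6.11).
\item[(F4)] If $X$ is countably based, $\mf K\in\PU(\PO(X))$, and $\mc H\supseteq\mf K$ is Scott-open, then $\mf K\subseteq\up\mc F\subseteq\mc H$ for some finite $\mc F\subseteq\PO(X)$ (Propositions~7.2 and~7.4).
\end{enumerate}

For finite $\mc F\subseteq\PO(X)$ put
\[\kk(\mc F)=\bigcup_{U\in\mc F}\Box U,\qquad \ka(\mc F)=\bigcap_{U\in\mc F}\Diamond U.\]
An \emph{antichain} is a set whose members are pairwise incomparable under inclusion.

\begin{lem}\label{lem:normal}
Let $\mc F,\mc G\subseteq\PO(X)$ be finite.
\begin{enumerate}
\item $\kk(\mc F)\subseteq\kk(\mc G)$ if and only if each member of $\mc F$ is contained in a member of $\mc G$. Dually, $\ka(\mc F)\subseteq\ka(\mc G)$ if and only if each member of $\mc G$ contains a member of $\mc F$.
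\item Each open subset of $\PU(X)$ is a directed union of sets $\kk(\mc E)$, and each open subset of $\PL(X)$ is a directed union of sets $\ka(\mc E)$, where $\mc E$ ranges over finite antichains.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The conditions are clearly sufficient. If $U\in\mc F$ lies in no member of $\mc G$, choose a point of $U\setminus V$ for each $V\in\mc G$. The saturation of this finite set belongs to $\kk(\mc F)\setminus\kk(\mc G)$. If $V\in\mc G$ contains no member of $\mc F$, then $X\setminus V\in\ka(\mc F)\setminus\ka(\mc G)$.

(2) Both collections are bases closed under finite unions, since $\ka(\{\emptyset\})=\emptyset$ and $\ka(\mc F)\cup\ka(\mc G)=\ka(\{U\cup V\mid U\in\mc F,V\in\mc G\})$. By (1), a finite set may be replaced by its maximal members in $\kk$, and by its minimal members in $\ka$.
\end{proof}

\section{Consonant families of open sets}\label{sec:families}

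\begin{defi}\label{def:fam}
A finite family $(U_i)_{i\in I}$ of open subsets of $X$ is \emph{consonant} if for every Scott-open $\mc H\subseteq\PO(X)^I$ containing it there are compact sets $K_i\subseteq U_i$ with $\prod_{i\in I}\nb K_i\subseteq\mc H$.
\end{defi}

So $X$ is consonant exactly when all one-element families are. All finite families are consonant exactly when every finite sum of copies of $X$ is consonant, which is the definition of \emph{$\odot$-consonance} in~\cite{dBGJL}.

\begin{lem}
If $(U_i)_{i\in I}$ is consonant and $f\colon J\to I$ is a map of finite sets, then $(U_{f(j)})_{j\in J}$ is consonant.
\end{lem}
\begin{proof}
Pull a Scott-open neighborhood $\mc H$ back along $(V_i)_i\mapsto(V_{f(j)})_j$, and let $K_i\subseteq U_i$ be compact sets for the preimage. Given open $W_j\supseteq K_{f(j)}$, put $V_i=\bigcap_{f(j)=i}W_j$. Then $V_i\supseteq K_i$, so $(V_{f(j)})_j\in\mc H$. Hence $(W_j)_j\in\mc H$.
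\end{proof}

The consonance of a family therefore depends only on its set of members, and we may speak of consonant finite subsets of $\PO(X)$.

For the next two lemmas fix finite antichains $\mc F_1,\dots,\mc F_m$ in $\PO(X)$ with union $\mc F$. Enumerate $\mc F_j$ without repetition as $(U_i)_{i\in I_j}$, with the sets $I_j$ disjoint, and let $I=\bigcup_jI_j$. The first lemma refines the argument of~\cite{CKL}.

\begin{lem}\label{lem:up}
If $\mc F$ is consonant, then $(\kk(\mc F_j))_{j\le m}$ is consonant in $\PU(X)$ and $(\ka(\mc F_j))_{j\le m}$ is consonant in $\PL(X)$. In the first case the compact sets can be chosen finite.
\end{lem}
\begin{proof}
Let $\mc H$ be a Scott-open neighborhood of $(\kk(\mc F_j))_j$. The map $(V_i)_i\mapsto(\bigcup_{i\in I_j}\Box V_i)_j$ is Scott-continuous. So there are compact saturated $K_i\subseteq U_i$ such that it maps $\prod_i\nb K_i$ into $\mc H$. Every open set containing the finite set $\{K_i\mid i\in I_j\}$ contains $\bigcup_{i\in I_j}\Box V_i$ for some $V_i\in\nb K_i$. These finite sets are thus as required.

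Now let $\mc H$ be a Scott-open neighborhood of $(\ka(\mc F_j))_j$. In the same way, there are compact $K_i\subseteq U_i$ such that $(\bigcap_{i\in I_j}\Diamond V_i)_j\in\mc H$ whenever $V_i\in\nb K_i$ for all $i$. By (F3), the set
\[\mc K_j=\psi\Bigl(\bigcup_{i\in I_j}\nb K_i\Bigr)=\{A\in\PL(X)\mid(\forall i\in I_j)\ A\cap K_i\ne\emptyset\}\]
is compact, and it lies in $\ka(\mc F_j)$. Let $\mc U_j\supseteq\mc K_j$ be open. By Lemma~\ref{lem:normal} there is a finite $\mc G$ with $\mc K_j\subseteq\ka(\mc G)\subseteq\mc U_j$. For $W\in\mc G$ we have $X\setminus W\notin\mc K_j$, so $W$ contains some $K_i$ with $i\in I_j$. Putting $V_i=\bigcap\{W\in\mc G\mid K_i\subseteq W\}$ gives $\bigcap_{i\in I_j}\Diamond V_i\subseteq\mc U_j$. Hence $(\mc U_j)_j\in\mc H$.
\end{proof}

The converse is where the antichain hypothesis is needed.

\begin{lem}\label{lem:down}
Each of the following implies that $\mc F$ is consonant:
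\begin{enumerate}
\item $(\kk(\mc F_j))_{j\le m}$ is consonant in $\PU(X)$;
\item $X$ is consonant and $(\ka(\mc F_j))_{j\le m}$ is consonant in $\PL(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mc H$ be a Scott-open neighborhood of $(U_i)_{i\in I}$. In each case we define continuous maps $e_i$ from $X$ to the powerspace, and use the Scott-continuous map
\[r\bigl((\mc U_j)_{j\le m}\bigr)=\bigl(U_i\cap e_i^{-1}(\mc U_{j(i)})\bigr)_{i\in I},\qquad\text{where } i\in I_{j(i)}.\]

(1) For $i\in I_j$ choose a finite $F_i\subseteq U_i$ contained in no other member of $\mc F_j$, and let $e_i(x)=\up(F_i\cup\{x\})$. Then $r$ sends $(\kk(\mc F_j))_j$ to $(U_i)_i$. So there are compact $\mc K_j\subseteq\kk(\mc F_j)$ with $r(\prod_j\nb\mc K_j)\subseteq\mc H$.

The set $\mc C_i=\{K\in\PU(X)\mid F_i\subseteq K\}$ is closed, being the closure of the point $\up F_i$. Hence $K_i=\bigcup(\mc K_{j(i)}\cap\mc C_i)$ is compact, and $K_i\subseteq U_i$ by the choice of $F_i$. Given $V_i\in\nb K_i$ for all $i$, put
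\[\mc U_j=\bigcap_{i\in I_j}\bigl(\Box V_i\cup(\PU(X)\setminus\mc C_i)\bigr)\in\nb\mc K_j.\]
Since $e_i$ takes its values in $\mc C_i$, we have $e_i^{-1}(\mc U_{j(i)})\subseteq V_i$. Therefore $(V_i)_i\in\mc H$.

(2) Let $e_i(x)=\dn\{x\}\cup(X\setminus U_i)$. The closed set $X\setminus U_i$ meets every other member of $\mc F_{j(i)}$, so $r$ sends $(\ka(\mc F_j))_j$ to $(U_i)_i$. Choose compact saturated $\mc K_j\subseteq\ka(\mc F_j)$ with $r(\prod_j\nb\mc K_j)\subseteq\mc H$. Since $U_i\in\phi(\mc K_{j(i)})$ and $X$ is consonant, there is a compact $K_i\subseteq U_i$ with $\nb K_i\subseteq\phi(\mc K_{j(i)})$.

Let $V_i$ be open sets with $K_i\subseteq V_i\subseteq U_i$. Then $\mc U_j=\bigcap_{i\in I_j}\Diamond V_i$ contains $\mc K_j$, and $e_i^{-1}(\mc U_{j(i)})\subseteq e_i^{-1}(\Diamond V_i)=V_i$. Therefore $(V_i)_i\in\mc H$. As $\mc H$ is an upper set, $\prod_i\nb K_i\subseteq\mc H$.
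\end{proof}

\section{Consonance of $\PL(X)$ and $\PU(X)$}\label{sec:one}

\begin{thm}\label{thm:one}
For a topological space $X$, the following are equivalent:
\begin{enumerate}
\item every finite antichain in $\PO(X)$ is consonant,
\item $\PU(X)$ is co-consonant,
\item $\PU(X)$ is consonant,
\item $X$ and $\PL(X)$ are consonant.
\end{enumerate}
\end{thm}
\begin{proof}
(1 $\Rightarrow$ 2, 4). Singletons are antichains, so $X$ is consonant. Let $\mc U\in\mc H$, where $\mc H\subseteq\PO(\PU(X))$ is Scott-open. By Lemma~\ref{lem:normal} there is a finite antichain $\mc F$ with $\kk(\mc F)\subseteq\mc U$ and $\kk(\mc F)\in\mc H$. Now apply Lemma~\ref{lem:up} with $m=1$. The argument for $\PL(X)$ is the same.

(2 $\Rightarrow$ 3) is immediate, and (3 $\Rightarrow$ 1) and (4 $\Rightarrow$ 1) follow from Lemma~\ref{lem:down}.
\end{proof}

We next consider the maps
\begin{align*}
\alpha&\colon\PL(\PO(X))\to\PO(\PU(X)),&\alpha(\mf A)&=\textstyle\bigcup_{U\in\mf A}\Box U,\\
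\delta&\colon\PO(\PL(X))\to\PU(\PO(X)),&\delta(\mc U)&=\{U\in\PO(X)\mid\mc U\subseteq\Diamond U\}.
\end{align*}
Theorems~8.4 and~9.5 of~\cite{dBK} state that they are homeomorphisms for quasi-Polish $X$.

\begin{thm}\label{thm:alpha}
For any space $X$, the map $\alpha$ is a bijection if and only if $X$ is consonant. It is a homeomorphism if and only if $X$ satisfies the conditions of Theorem~\ref{thm:one}.
\end{thm}
\begin{proof}
For open $\mc U\subseteq\PU(X)$, the set $\beta(\mc U)=\{U\mid\Box U\subseteq\mc U\}$ is Scott-closed, and $\alpha(\beta(\mc U))=\mc U$. So $\alpha$ is a bijection exactly when $\beta\circ\alpha$ is the identity. Now $U\notin\beta(\alpha(\mf A))$ means that $U\in\nb K\subseteq\PO(X)\setminus\mf A$ for some $K\in\PU(X)$. This proves the first claim.

For consonant $X$ the map $\alpha$ is an order isomorphism, and its domain has the weak topology by (F1). It is then a homeomorphism exactly when the weak and Scott topologies of $\PO(\PU(X))$ agree, that is, when $\PU(X)$ is co-consonant.
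\end{proof}

\begin{thm}\label{thm:delta}
For any space $X$, the map $\delta$ is a well-defined injection, and it is an embedding if and only if $\PL(X)$ is consonant. If $X$ is countably based, then $\delta$ is also surjective.
\end{thm}
\begin{proof}
An open $\mc U\subseteq\PL(X)$ is an upper set, so $\delta(\mc U)=\{U\mid X\setminus U\notin\mc U\}$. Hence $\delta$ is injective and turns unions into intersections. Moreover, for Scott-open $\mc H$,
\begin{equation}\label{eq:delta}
\delta(\mc U)\subseteq\mc H\iff\psi(\mc H)\subseteq\mc U.
\end{equation}
The map $\psi$ turns directed unions into filtered intersections of compact saturated sets. Since $\PL(X)$ is sober, it is well-filtered, and \eqref{eq:delta} shows that the upper set $\delta(\mc U)$ is compact.

By \eqref{eq:delta} we have $\delta^{-1}(\Box\mc H)=\nb\psi(\mc H)$. Since $\psi$ is onto, $\delta$ is an embedding exactly when the sets $\nb\mc K$ form a basis of $\PO(\PL(X))$.

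Finally, $\delta(\ka(\mc F))=\up\mc F$ by Lemma~\ref{lem:normal}. If $X$ is countably based, (F4) shows that each element of $\PU(\PO(X))$ is an intersection of such sets, so it is in the range of $\delta$.
\end{proof}

\section{Iterated powerspaces}\label{sec:iter}

To restrict the monads to a category of consonant spaces, we need control over all iterates.

\begin{defi}\label{def:linked}
A finite set $\mc F\subseteq\PO(X)$ is \emph{linked} if any two of its members are joined by a path in $\mc F$ whose consecutive members are incomparable. A space $X$ is \emph{persistently consonant} if every linked subset of $\PO(X)$ is consonant.
\end{defi}

\begin{thm}\label{thm:iter}
For a topological space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is persistently consonant,
\item every space obtained from $X$ by zero or more applications of $\PL$ and $\PU$ is consonant,
\item $\PU^n(X)$ is consonant for all $n\ge0$,
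\item $\PL^n(X)$ is consonant for all $n\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1 $\Rightarrow$ 2). Singletons are linked, so it suffices to show that (1) passes to $\PU(X)$ and $\PL(X)$. Let $\{\mc U_1,\dots,\mc U_m\}\subseteq\PO(\PU(X))$ be linked, and let $\mc H$ be a Scott-open neighborhood of $(\mc U_j)_j$. By Lemma~\ref{lem:normal} there are finite antichains $\mc F_j$ such that $\kk(\mc F_j)\subseteq\mc U_j$, the tuple $(\kk(\mc F_j))_j$ is in $\mc H$, and $\kk(\mc F_j)\not\subseteq\mc U_l$ whenever $\mc U_j\not\subseteq\mc U_l$.

If $\mc U_j$ and $\mc U_l$ are incomparable, then so are $\kk(\mc F_j)$ and $\kk(\mc F_l)$. So some $U\in\mc F_j$ lies in no member of $\mc F_l$, and some $V\in\mc F_l$ lies in no member of $\mc F_j$. These two sets are incomparable. Since each $\mc F_j$ is an antichain, $\bigcup_j\mc F_j$ is linked, hence consonant. Lemma~\ref{lem:up} provides the required compact sets. For $\PL(X)$, replace $\kk$ by $\ka$ and ``lies in'' by ``contains''.

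(2 $\Rightarrow$ 3, 4) is trivial.

(3 $\Rightarrow$ 1). We use induction on the size $n$ of a linked set $\mc F$, simultaneously for all spaces satisfying (3). The case $n\le1$ is clear. If $n\geq2$, then $\mc F$ has no least member, so it has distinct minimal members $U$ and $V$. Consider
\[\mc F'=\{\Box U\cup\Box V\}\cup\{\Box W\mid W\in\mc F\setminus\{U,V\}\}.\]
By Lemma~\ref{lem:normal} and minimality, such a set $\Box W$ is never contained in $\Box U\cup\Box V$. It contains $\Box U\cup\Box V$ exactly when $W$ is comparable with both $U$ and $V$. So the incomparability graph of $\mc F'$ is that of $\mc F$ with the edge $\{U,V\}$ contracted, and $\mc F'$ is linked of size $n-1$. The induction hypothesis for $\PU(X)$ shows that $\mc F'$ is consonant. By Lemma~\ref{lem:down}(1), so is $\mc F$.

(4 $\Rightarrow$ 1). This is dual. Take distinct maximal members $U$ and $V$, use the sets $\Diamond U\cap\Diamond V$ and $\Diamond W$, and apply Lemma~\ref{lem:down}(2).
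\end{proof}

\begin{cor}\label{cor:beck}
The persistently consonant spaces form the largest class of consonant spaces closed under $\PU$, and also the largest closed under $\PL$. On the full subcategory of these spaces, $\sigma$ is an invertible distributive law~\cite{Beck} between the two monads.
\end{cor}
\begin{proof}
The first claim restates Theorem~\ref{thm:iter}. For the second we follow the method indicated in~\cite{dBK}. By (F2), each $\sigma_X$ is a homeomorphism, and maps into $\PU(\PL(X))$ are determined by the preimages of the sets $\Box\Diamond U$. The two sides of the naturality square for $f$ both give $\Diamond\Box f^{-1}(U)$. The two sides of Beck's equations
\begin{align*}
\sigma\circ\eta^\PL&=\PU(\eta^\PL),&\sigma\circ\mu^\PL&=\PU(\mu^\PL)\circ\sigma\circ\PL(\sigma),\\
\sigma\circ\PL(\eta^\PU)&=\eta^\PU,&\sigma\circ\PL(\mu^\PU)&=\mu^\PU\circ\PU(\sigma)\circ\sigma
\end{align*}
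give $\Box U$ and $\Diamond\Diamond\Box U$ in the first row, and $\Diamond U$ and $\Diamond\Box\Box U$ in the second.
\end{proof}

Every $\odot$-consonant space is persistently consonant. This covers the LCS-complete spaces~\cite[Section~13]{dBGJL}. It also covers the regular consonant spaces, by the following standard shrinking argument.

\begin{prop}\label{prop:regular}
Every regular consonant space is $\odot$-consonant.
\end{prop}
\begin{proof}
Let $\mc H$ be a Scott-open neighborhood of $(U_i)_{i\in I}$. By regularity there is $(W_i)_i\in\mc H$ with $\overline{W_i}\subseteq U_i$. Choose a compact $K$ with $\nb K\subseteq\{V\mid(V\cap W_i)_i\in\mc H\}$, and put $K_i=K\cap\overline{W_i}$. If $V_i\in\nb K_i$ for all $i$, then $V=\bigcap_i(V_i\cup(X\setminus\overline{W_i}))$ contains $K$, and $V\cap W_i\subseteq V_i$. Hence $(V_i)_i\in\mc H$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

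The space in the next lemma is an ordinal sum together with an isolated point, as in~\cite{SXXZ}.

\begin{lem}\label{lem:glue}
If $Y$ and $Z$ are consonant and $Y\sqcup Z$ is not, then there is a consonant space $X$ such that neither $\PL(X)$ nor $\PU(X)$ is consonant. If $Y$ and $Z$ are both countable, both sober, or both countably based, then so is $X$.
\end{lem}
\begin{proof}
Let $T$ be the disjoint union of the sets $Y$ and $Z$. Its open sets are the open subsets of $Z$ and the sets $V\cup Z$ with $V\in\PO(Y)$. Put $X=T\sqcup\{b\}$. The irreducible closed subsets of $T$ are those of $Y$ and the sets $Y\cup C$ with $C$ irreducible and closed in $Z$. The last assertion follows easily.

Let $\mc G\subseteq\PO(T)$ be Scott-open and $U\in\mc G$. If $U\subseteq Z$, the consonance of $Z$ applied to $\mc G\cap\PO(Z)$ gives a compact $K\subseteq U$ with $\nb K\subseteq\mc G$. Otherwise apply the consonance of $Y$ to $U\cap Y$ and the Scott-open set $\{V\ne\emptyset\mid V\cup Z\in\mc G\}$. The resulting compact set is non-empty, so all its open neighborhoods in $T$ contain $Z$ and belong to $\mc G$. Thus $T$ is consonant. So is $X$: keep the trace of the given open set on $\{b\}$ fixed, and add it to the compact set.

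By assumption there are a Scott-open $\mc H\subseteq\PO(Y)\times\PO(Z)$ and $(V,W)\in\mc H$ such that no compact $K\subseteq V$ and $L\subseteq W$ satisfy $\nb K\times\nb L\subseteq\mc H$. Since $Z$ is consonant, $V\ne\emptyset$. Hence $U_1=V\cup Z$ and $U_2=W\cup\{b\}$ form an antichain in $\PO(X)$. The pair $(U_1,U_2)$ lies in the Scott-open set
\[\mc H'=\{(O_1,O_2)\in\PO(X)^2\mid(O_1\cap Y,O_2\cap Z)\in\mc H\}.\]
Suppose that $K_i\subseteq U_i$ are compact and $\nb K_1\times\nb K_2\subseteq\mc H'$. The sets $K=K_1\cap Y$ and $L=K_2\setminus\{b\}$ are compact. If $V'\in\PO(Y)$ contains $K$ and $W'\in\PO(Z)$ contains $L$, then $(V'\cup Z,W'\cup\{b\})\in\mc H'$, so $(V',W')\in\mc H$. This contradicts the choice of $\mc H$. Now apply Theorem~\ref{thm:one}.
\end{proof}

Consonant spaces with a non-consonant sum were found in~\cite{NS}. We verify a countable instance, using two fans as in~\cite{SXXZ}.

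\begin{exa}\label{ex:fans}
Give $\omega^2\cup\{\infty\}$ two Hausdorff topologies in which the points of $\omega^2$ are isolated. In the \emph{sequential fan} $S$, a neighborhood of $\infty$ contains a cofinite part of each column $\{n\}\times\omega$. In the \emph{metric fan} $M$, it contains all but finitely many columns.

The space $M$ is Polish, hence consonant~\cite{DGL}. To see that $S$ is consonant, let $U$ belong to a Scott-open set $\mc G$. If $\infty\notin U$, then $U$ has a finite open subset in $\mc G$. Otherwise let $K_n$ be the compact set consisting of $\infty$ and the points of $U$ in the first $n$ columns. Suppose that for each $n$ there is $V_n\in\nb K_n\setminus\mc G$. The sets $\bigcap_{m\ge n}V_m$ are open, increase with $n$, and cover $U$, yet none is in $\mc G$. This is impossible, so some $\nb K_n$ lies in $\mc G$.

If $V$ and $W$ are neighborhoods of $\infty$ in $S$ and $M$ respectively, then $\omega^2\setminus(V\cup W)$ is finite. Hence
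\[\mc H=\{(V,W)\in\PO(S)\times\PO(M)\mid\infty\in V\cap W,\ \omega^2\subseteq V\cup W\}\]
is Scott-open, and it contains $(S,M)$. A compact $K\subseteq S$ meets finitely many columns, and a compact $L\subseteq M$ meets each column in a finite set. So there is $p\in\omega^2\setminus(K\cup L)$, and $(S\setminus\{p\},M\setminus\{p\})$ is in $\nb K\times\nb L$ but not in $\mc H$. Thus $S\sqcup M$ is not consonant.\qed
\end{exa}

Lemma~\ref{lem:glue} now answers the question of~\cite{dBK} for both constructions.

\begin{thm}\label{thm:zfc}
There is a countable sober consonant space $X$ such that neither $\PL(X)$ nor $\PU(X)$ is consonant.\qed
\end{thm}

For a countably based example we assume $\covM=\mf c$. This is equivalent to the statement that in a non-empty countable poset, any fewer than $\mf c$ dense sets are met by a single filter~\cite{Blass}. It follows from the continuum hypothesis. The use of disjoint dense subspaces below is familiar from non-spatial products of locales~\cite{Plewe}.

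\begin{thm}\label{thm:CH}
If $\covM=\mf c$, then $2^\omega$ can be partitioned into two dense consonant subspaces $X_0$ and $X_1$. Their sum is not consonant.
\end{thm}
\begin{proof}
List in order type $\mf c$ all pairs $(P,i)$, where $P$ is a non-empty set of clopen subsets of $2^\omega$ and $i\in\{0,1\}$. We build families $\mc K_0$ and $\mc K_1$ of compact sets with disjoint unions. Initially they consist of the singletons of two disjoint countable dense sets.

At stage $(P,i)$, suppose that $\{W\in P\mid W\cap L=\emptyset\}$ is dense in $(P,\subseteq)$ for every $L$ placed in $\mc K_{1-i}$ so far. There are fewer than $\mf c$ such $L$, so some filter $G\subseteq P$ meets all these dense sets. Add $\bigcap G$ to $\mc K_i$. If the supposition fails, do nothing. At the end put $X_0=\bigcup\mc K_0$ and $X_1=2^\omega\setminus X_0$. Each $X_i$ is dense and contains all members of $\mc K_i$.

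Let $\mc H\subseteq\PO(X_i)$ be Scott-open and $U\in\mc H$. The set $P$ of clopen $W$ with $W\cap X_i\subseteq U$ and $W\cap X_i\in\mc H$ is non-empty. If $W\in P$ and $L\in\mc K_{1-i}$, then $W\cap X_i$ is the directed union of the sets $W'\cap X_i$ with $W'\subseteq W\setminus L$ clopen. So one such $W'$ is in $P$. Thus a set $K=\bigcap G$ was added to $\mc K_i$ at stage $(P,i)$. We have $K\subseteq U$, and by compactness each neighborhood of $K$ in $2^\omega$ contains a member of $G$. Hence $\nb K\subseteq\mc H$, and $X_i$ is consonant.

Now let $\mc H$ consist of the pairs $(U_0,U_1)\in\PO(X_0)\times\PO(X_1)$ for which some non-empty clopen $W$ satisfies $W\cap X_i\subseteq U_i$ for both $i$. This set is Scott-open: given a directed family with such a union, shrink $W$ first around a point of $X_0$ and then around a point of $X_1$. Compact sets $K_i\subseteq X_i$ are disjoint, so there is a clopen $C\supseteq K_0$ missing $K_1$. By density, $(X_0\cap C,X_1\setminus C)\notin\mc H$. So the non-empty set $\mc H$ contains no set $\nb K_0\times\nb K_1$.
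\end{proof}

\section{Countably based spaces under $\mf u<\mf g$}\label{sec:ug}

We identify $\mc P(\omega)$ with the Cantor space and $n$ with $\{0,\dots,n-1\}$. We write $a\subseteq^*b$ if $a\setminus b$ is finite. The cardinal $\mf u$ is the least size of a base of a non-principal ultrafilter on $\omega$. A family of infinite subsets of $\omega$ is \emph{groupwise dense} if it is downward closed under $\subseteq^*$ among infinite sets and, for each partition of $\omega$ into finite intervals, contains the union of some infinitely many of the intervals. The cardinal $\mf g$ is the least number of groupwise dense families with empty intersection.

The inequality $\mf u<\mf g$ is consistent with ZFC~\cite{BL}. We use two further facts. First, $\mf g\le\mf d$, where $\mf d$ is the dominating number~\cite{Blass}. Second, a non-principal ultrafilter with a base of size less than $\mf d$ is a \emph{P-point}~\cite{Ket}: for any countably many members $a_n$, it has a member $b$ with $b\subseteq^*a_n$ for all $n$.

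An infinite set $E=\{e_0<e_1<\cdots\}$ cuts $\omega$ into the \emph{$E$-intervals} $[0,e_0)$, $[e_0,e_1)$, and so on. An \emph{$E$-set} is a union of $E$-intervals, and $b^E$ denotes the least $E$-set containing $b$. For $n\in E$, let $\mc P_{E,n}$ be the set of pairs $(a_0,a_1)$ of $E$-sets with $a_0\cup a_1=\omega$ and $n\subseteq a_0\cap a_1$. It is a compact subset of $\mc P(\omega)^2$.

The first half of the next proof is the groupwise density argument of A.~Blass and C.~Laflamme~\cite{BL}.

\begin{lem}\label{lem:comb}
Assume $\mf u<\mf g$. Let $\mc I\subseteq\mc P(\omega)$ be closed under subsets. If $\mc I\times\mc I$ meets $\mc P_{E,n}$ for all infinite $E$ and all $n\in E$, then $\mc I$ is comeager.
\end{lem}
\begin{proof}
Let $\mc S=\{a\mid(\exists n)\ a\cup n\notin\mc I\}$. This set contains the complement of $\mc I$ and is upward closed under $\subseteq^*$. Suppose for a contradiction that $\mc S$ is not meager.

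For each infinite $b$, we claim that $\mc G_b=\{E\text{ infinite}\mid b^E\in\mc S\}$ is groupwise dense. It is downward closed because $E'\subseteq^*E$ implies $b^E\subseteq^*b^{E'}$. Given a partition into intervals, merge them into consecutive intervals $I_k$ that all meet $b$. Comeagerly many $a$ miss $I_{2k}\cup I_{2k+1}$ for infinitely many $k$, so some $a\in\mc S$ does. Let $E$ be the union of the $I_{2k+1}$ over these $k$. Each $x\in a$ lies in the same $E$-interval as $I_{2k}$, where $k$ is the first such index with $x<\min I_{2k}$. Hence $a\subseteq b^E$, and $E\in\mc G_b$.

Fix a non-principal ultrafilter $\mf F$ with a base of size $\mf u$. Since $\mf u<\mf g$, some $E$ lies in $\mc G_b$ for every $b$ in the base. Thus
\begin{equation}\label{eq:S}
c^E\in\mc S\quad\text{for all }c\in\mf F.
\end{equation}

For each $n\in E$, the hypothesis gives an $E$-set $a_n\in\mc I\cap\mf F$ with $n\subseteq a_n$. As $\mf F$ is a P-point, some $b\in\mf F$ satisfies $b\subseteq^*a_n$ for all $n\in E$. Choose $n_0<n_1<\cdots$ in $E$ with $b\setminus n_{k+1}\subseteq a_{n_k}$. The union of the intervals $[n_k,n_{k+1})$ over the even $k$, or over the odd $k$, is not in $\mf F$. Remove that union from $b$ to obtain $c\in\mf F$. For all $k$ of this parity we have $c\subseteq a_{n_k}$, and therefore $c^E\cup n_k\subseteq a_{n_k}\in\mc I$. So $c^E\notin\mc S$, contrary to \eqref{eq:S}.
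\end{proof}

Our spaces need not be regular, so we cannot work inside a metrizable compactification. We use the following substitute.

\begin{defi}
Let $\mc B$ be a countable basis of $X$ closed under finite unions and intersections. A \emph{representation} of $\mc B$ on a Cantor space $C$ assigns a clopen set $[W]\subseteq C$ to each $W\in\mc B$, so that:
\begin{enumerate}
\item[(R1)] $[X]=C$ and $[W\cap W']=[W]\cap[W']$;
\item[(R2)] if $\mc D\subseteq\mc B$ is a directed cover of $W$ and a clopen set $N$ meets $[W]$, then $N$ meets $[W']$ for some $W'\in\mc D$.
\end{enumerate}
For compact $K\subseteq X$ we define the closed set $\langle K\rangle=\bigcap\{[W]\mid K\subseteq W\in\mc B\}$.
\end{defi}

Note that $[\cdot]$ and $\langle\cdot\rangle$ are monotone.

\begin{lem}\label{lem:meet}
If $X$ is consonant, $W\in\mc B$, and a clopen set $N$ meets $[W]$, then $N$ meets $\langle K\rangle$ for some compact $K\subseteq W$.
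\end{lem}
\begin{proof}
Let $\mc H$ consist of the open sets that contain some $W'\in\mc B$ with $[W']\cap N\ne\emptyset$. By (R2) it is Scott-open, and $W\in\mc H$. Choose a compact $K\subseteq W$ with $\nb K\subseteq\mc H$. The sets $[W']\cap N$ with $K\subseteq W'\in\mc B$ form a filtered family of non-empty closed subsets of $C$, so they have a common point.
\end{proof}

The main step is to strengthen this density statement to a category statement.

\begin{prop}\label{prop:generic}
Assume $\mf u<\mf g$. Let $X$ be consonant and fix a representation of $\mc B$. For every $V\in\mc B$, the set $\bigcup\{\langle K\rangle\mid K\subseteq V\text{ compact}\}$ is comeager in $[V]$.
\end{prop}
\begin{proof}
We may assume $[V]\ne\emptyset$. Intersecting every $[W]$ with $[V]$, we may further assume $[V]=C=2^\omega$. Enumerate $\mc B$ as $(W_j)_{j\in\omega}$.

We first define, for each $s\in2^{<\omega}$, a cylinder $N_s\subseteq C$ of length $|s|$, a set $V_s\in\mc B$, a compact set $K_s$, and a point $q_s$, such that
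\[K_s\subseteq V_s,\qquad N_s\subseteq[V_s],\qquad q_s\in N_s\cap\langle K_s\rangle.\]
Start with $N_\varepsilon=C$ and $V_\varepsilon=V$, and obtain $K_\varepsilon$ and $q_\varepsilon$ from Lemma~\ref{lem:meet}. Given the data at $s$, let $N_{s0}$ be the half of $N_s$ containing $q_s$, and let $N_{s1}$ be the other half. Put $K_{s0}=K_s$, $q_{s0}=q_s$, and
\[V_{s0}=V_s\cap\bigcap\{W_j\mid j\le|s|,\ K_s\subseteq W_j,\ N_{s0}\subseteq[W_j]\}.\]
Put $V_{s1}=V_s$, and obtain $K_{s1}$ and $q_{s1}$ from Lemma~\ref{lem:meet} applied to $V_{s1}$ and $N_{s1}$.

For $a\subseteq\omega$, let $a|m\in2^m$ be the initial segment of its characteristic function. The formula $\{h(a)\}=\bigcap_mN_{a|m}$ defines a homeomorphism $h\colon\mc P(\omega)\to C$. For finite $u\subseteq\omega$ the sets $K_{u|m}$ are eventually constant, and we call their final value $K_u$. The points $q_{u|m}$ are eventually equal to $h(u)$, so $h(u)\in\langle K_u\rangle$. Furthermore,
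\begin{equation}\label{eq:base}
(V_{u|m})_{m\in\omega}\text{ is a decreasing neighborhood basis of }K_u.
\end{equation}
Indeed, these sets decrease and contain $K_u$. If $K_u\subseteq W_j$, then $h(u)\in[W_j]$. So for all large $m$ we have $N_{u|m}\subseteq[W_j]$, and hence $V_{u|m}\subseteq W_j$ by construction.

Let $\mc I$ consist of those $a\subseteq\omega$ for which a single compact $K\subseteq V$ contains $K_u$ for all finite $u\subseteq a$. For such $a$ and $K$, the closed set $\langle K\rangle$ contains every $h(a\cap m)$, so it contains $h(a)$. It therefore suffices to prove that $\mc I$ is comeager. Since $\mc I$ is closed under subsets, Lemma~\ref{lem:comb} reduces this to finding a pair in $\mc P_{E,n}\cap(\mc I\times\mc I)$, for given $E$ and $n\in E$.

Put $V(a,m)=\bigcup\{V_{u|m}\mid u\subseteq a\text{ finite}\}$. This open set decreases as $m$ grows, and for fixed $m$ it depends only on $a\cap m$. It contains $K_u$ for every finite $u$ with $u\cap m\subseteq a$. Define
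\[\mc H=\{U\in\PO(X)\mid(\exists(a_0,a_1)\in\mc P_{E,n})(\exists m)\ V(a_0,m)\cup V(a_1,m)\subseteq U\}.\]
This is an upper set containing $V$, and we claim that it is Scott-open.

Let $U\in\mc H$ be the union of a directed family $\mc D$ of open sets. Choose witnesses $a_0,a_1,m$, and increase $m$ so that $n\le m\in E$. Put $b_0=a_0\cap m$. The finitely many compact sets $K_u$ with $u\subseteq b_0$ lie in $U$, hence in some $U'\in\mc D$. By \eqref{eq:base} there is $m'>m$ in $E$ with $V(b_0,m')\subseteq U'$. Next put $b_1=(a_1\cap m)\cup[m,m')$. The finitely many sets $K_u$ with $u\subseteq b_1$ lie in $V(a_1,m)\subseteq U$, hence in some $U''\in\mc D$ with $U''\supseteq U'$. By \eqref{eq:base} there is $m''>m'$ with $V(b_1,m'')\subseteq U''$. Finally put $b_0'=b_0\cup[m',\infty)$. Then $(b_0',b_1)\in\mc P_{E,n}$, and
\[V(b_0',m'')\subseteq V(b_0',m')=V(b_0,m')\subseteq U''.\]
Thus $U''\in\mc H$, which proves the claim.

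By consonance there is a compact saturated $K\subseteq V$ with $\nb K\subseteq\mc H$. For $U\in\nb K$, let $\mc P_U$ be the set of $(a_0,a_1)\in\mc P_{E,n}$ such that $K_u\subseteq U$ whenever $u$ is a finite subset of $a_0$ or of $a_1$. The sets $\mc P_U$ are closed, form a filtered family, and are non-empty because $U\in\mc H$. By compactness they share a pair $(a_0,a_1)$. Since $K=\bigcap\nb K$, the set $K$ witnesses that $a_0,a_1\in\mc I$.
\end{proof}

Comeager sets can be intersected, which lets us treat two spaces at once.

\begin{thm}\label{thm:ug}
If $\mf u<\mf g$, then the sum of two countably based consonant spaces is consonant.
\end{thm}
\begin{proof}
Let $X_0$ and $X_1$ be consonant, with countable bases $\mc B_0$ and $\mc B_1$ closed under finite unions and intersections. Let $\mc H\subseteq\PO(X_0)\times\PO(X_1)$ be Scott-open and $(U_0,U_1)\in\mc H$. After shrinking $U_0$ and $U_1$, we may assume that this pair belongs to the countable poset $P=\mc H\cap(\mc B_0\times\mc B_1)$.

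Give $P$ the topology whose open sets are the lower sets. For $W\in\mc B_i$ let $D_i(W)=\{p\in P\mid p_i\subseteq W\}$, and let $R_i(W)$ be the interior of its closure. The sets $R_i(W)$ generate a countable subalgebra $\mathbb B$ of the regular open algebra of $P$. The product $C$ of the Stone space of $\mathbb B$ with $2^\omega$ is a Cantor space. Let $[W]_i\subseteq C$ be the clopen set determined by $R_i(W)$ in the first coordinate.

We check that $[\cdot]_i$ is a representation of $\mc B_i$. Taking the interior of the closure preserves finite intersections of open sets, which gives (R1). For (R2), suppose that a clopen set $N$ meets $[W]_i$. Its projection to the Stone space corresponds to some $R\in\mathbb B$ that meets $R_i(W)$. As $R$ is open, there is $p\in R\cap D_i(W)$. Let $\mc D\subseteq\mc B_i$ be a directed cover of $W$. Since $\mc H$ is Scott-open, there is $W'\in\mc D$ such that replacing $p_i$ by $p_i\cap W'$ gives an element of $P$. This element lies in $R\cap D_i(W')$, so $N$ meets $[W']_i$.

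For $W_i\in\mc B_i$ we have
\begin{equation}\label{eq:H}
[W_0]_0\cap[W_1]_1\ne\emptyset\iff D_0(W_0)\cap D_1(W_1)\ne\emptyset\iff(W_0,W_1)\in\mc H.
\end{equation}
In particular, $[U_0]_0\cap[U_1]_1$ is a non-empty clopen set. By Proposition~\ref{prop:generic} and the Baire category theorem, there are compact $K_i\subseteq U_i$ with $\langle K_0\rangle_0\cap\langle K_1\rangle_1\neq\emptyset$. By \eqref{eq:H}, $(W_0,W_1)\in\mc H$ whenever $K_i\subseteq W_i\in\mc B_i$. Every neighborhood of $K_i$ contains such a $W_i$, so $\nb K_0\times\nb K_1\subseteq\mc H$.
\end{proof}

\section{Independence}

\begin{thm}\label{thm:indep}
The following statements are equivalent in ZFC, where $X$, $Y$ and $Z$ range over countably based consonant spaces:
\begin{enumerate}
\item $Y\sqcup Z$ is always consonant,
\item $Y\times Z$ is always consonant,
\item $\PU(X)$ is always consonant,
\item $\PL(X)$ is always consonant,
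\item $\alpha\colon\PL(\PO(X))\to\PO(\PU(X))$ is always a homeomorphism,
\item $\delta\colon\PO(\PL(X))\to\PU(\PO(X))$ is always a homeomorphism.
\end{enumerate}
They are true if $\mf u<\mf g$ and false if $\covM=\mf c$. Hence they are independent of ZFC, provided that ZFC is consistent.
\end{thm}
\begin{proof}
Statements (3) to (6) are equivalent by Theorems~\ref{thm:one}, \ref{thm:alpha} and~\ref{thm:delta}.

(1 $\Leftrightarrow$ 3). By induction, (1) makes every countably based consonant space $\odot$-consonant, and Theorem~\ref{thm:one} gives (3). The converse is Lemma~\ref{lem:glue}.

(1 $\Rightarrow$ 2). A member of a Scott-open $\mc H\subseteq\PO(Y\times Z)$ contains a finite union $\bigcup_iV_i\times W_i$ that is still in $\mc H$. Since $Y\sqcup Z$ is $\odot$-consonant, there are compact $K_i\subseteq V_i$ and $L_i\subseteq W_i$ such that $\bigcup_iV_i'\times W_i'\in\mc H$ for all $V_i'\in\nb K_i$ and $W_i'\in\nb L_i$. By the tube lemma, each neighborhood of the compact set $\bigcup_iK_i\times L_i$ contains such a union.

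(2 $\Rightarrow$ 1). Let $\mc H\subseteq\PO(Y)\times\PO(Z)$ be a Scott-open neighborhood of $(V,W)$. If $V$ or $W$ is empty, use the consonance of the other factor. Otherwise fix $(y_0,z_0)\in V\times W$. The Scott-continuous map
\[r(O)=\bigl(\{y\mid(y,z_0)\in O\},\{z\mid(y_0,z)\in O\}\bigr)\]
sends $V\times W$ to $(V,W)$. So some compact $Q\subseteq V\times W$ satisfies $r(\nb Q)\subseteq\mc H$. Let $K$ and $L$ be its projections. If $V'\in\nb K$ and $W'\in\nb L$, then $r(V'\times W')$ is in $\mc H$ and lies below $(V',W')$. Hence $\nb K\times\nb L\subseteq\mc H$.

Finally, (1) holds under $\mf u<\mf g$ by Theorem~\ref{thm:ug}, and fails under $\covM=\mf c$ by Theorem~\ref{thm:CH}.
\end{proof}

Both powerspaces of a countably based space are countably based. So Corollary~\ref{cor:beck} and (F3) give the following extension of the quasi-Polish theory.

\begin{cor}
If $\mf u<\mf g$, then $\PL$ and $\PU$ are monads on the category of countably based consonant spaces, and $\sigma$ is an invertible distributive law between them. For a countably based space $X$, the four maps $\sigma$, $\phi$, $\alpha$ and $\delta$ are then all homeomorphisms if and only if $X$ is consonant.\qed
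\end{cor}

By Proposition~\ref{prop:regular}, the last equivalence holds in ZFC for separable metrizable $X$. Sums and products behave differently, since the spaces of Theorem~\ref{thm:CH} are separable metrizable and the proof of (2 $\Rightarrow$ 1) applies to them.

\begin{cor}
It is independent of ZFC whether the sum of two separable metrizable consonant spaces must be consonant. The same is true of their product.\qed
\end{cor}

The counterexamples of Lemma~\ref{lem:glue} are not Hausdorff, and Proposition~\ref{prop:regular} excludes regular ones. We do not know whether there is a Hausdorff counterexample.

\end{document}
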